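\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{subsection}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ld}{{}^L}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Kal}{\mathrm{Kal}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\scn}{\mathrm{sc}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

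\title[The characterization of Kaletha's parametrization]{A short proof of the functorial characterization of Kaletha's parametrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cotner and Feng proved that a semisimple Local Langlands Correspondence satisfying weak forms of base change and of descent to unramified twisted Levi subgroups agrees with Kaletha's parametrization on inertia and, for non-singular representations, on an explicit subgroup of finite index. We give a simpler proof. It also removes two hypotheses: that $p$ be good, and that descent hold on the whole Weil group up to a central twist.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Informal preview of results}
Let $G$ be a connected reductive group over a nonarchimedean local field $F$ of odd residue characteristic $p$. A Yu datum $\Psi$ gives rise to a cuspidal representation $\pi(\Psi)$ of $G(F)$ \cite{Yu01,FKS23}. It also gives rise to a maximal torus $T$, a character $\theta$ of $T(F)$, and a composite
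\[
W_F\xrightarrow{\ \ld\theta\ }\ld T\xrightarrow{\ \ld j_{T,G}\ }\ld G.
\]
For non-singular $\Psi$ this is Kaletha's L-parameter $\rho^{\Kal}(\Psi)$ \cite{Kal19,Kal21b}. Cotner and Feng \cite{CF26a} proposed its restriction $\rho_I^{\Kal}(\Psi)$ to inertia as the inertial parameter of $\pi(\Psi)$ for every $\Psi$. They proved the following theorem, which they apply to the Fargues--Scholze correspondence in \cite{CF26b}.

\begin{thm}[Cotner--Feng; see Theorem~\ref{thm:main} for the precise form]
Let $\rho$ assign semisimple L-parameters to Yu's representations, compatibly with class field theory, central characters, enlargement of the center, toral cyclic base change on wild inertia, and descent to unramified twisted Levi subgroups. Then:
\begin{enumerate}[label=(\Alph*)]
\item $\rho(\pi(\Psi))|_{I_F}\sim\rho_I^{\Kal}(\Psi)$, and $\rho(\pi(\Psi))$ is irreducible exactly when $\Psi$ is non-singular.
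\item If $\Psi$ is non-singular, then $\rho(\pi(\Psi))$ and $\rho^{\Kal}(\Psi)$ become conjugate over an unramified extension of explicit degree.
\end{enumerate}
\end{thm}

We reprove the precise version, \cite[Theorem~10.2.1]{CF26a}, without its hypothesis (5)(b) and without its assumption that $p$ is good. From \cite{CF26a} we import only the definitions needed to state it.

\subsection{Methods}
The general plan is that of Cotner and Feng: descent reduces the problem to totally ramified tori, base change then determines the parameter on wild inertia, and the rest must be recovered from there. Three observations shorten the argument.
\begin{enumerate}
\item Yu's genericity condition GE2 implies that the \emph{full} centralizer of wild inertia is $\wh G^0$, for every odd $p$. For a toral datum, two parameters that agree on wild inertia therefore differ by a cocycle valued in a torus. This replaces the study of component groups, the nonabelian cohomology, and the results on centralizers at good primes in \cite[\S10]{CF26a}.
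\item The field extension needed for base change is cut out by a single element of the tame Weil group. This replaces the Kummer-theoretic construction and the induction on ramification. Since base change is used only on wild inertia, it requires no computation of signs.
\item A non-singular datum extends explicitly to $G\rtimes T/Z(G)$, where the center is a direct factor of the maximal torus. Part (B) can then be read off from a central character, with no second descent.
\end{enumerate}

\subsection{Context and related work}
The closest earlier argument is \cite[\S10.3]{CF26a}. Besides the plan, we take from it the ideas of enlarging the center, of conjugating away the value of a cocycle on tame inertia, and of using that the center of an unramified twisted Levi subgroup of $G_{\ad}$ is inertially induced.

The relation between genericity and connectedness is not new. Kaletha \cite[\S\S3.6, 5.2]{Kal19} studies Weyl group stabilizers and wild centralizers under hypotheses on $p$, and Dat--Fintzen \cite{DF26} build generic characters from wild parameters with Levi centralizer. Mishra \cite[\S8]{Mis26} computes wild centralizers for Galois-side Yu data, and Fintzen--Schwein \cite{FS25} treat the disconnected groups that appear when GE2 fails. Proposition~\ref{prop:inertia}(2) is \cite[Lemma~4.1.10]{Kal21b} in characteristic $0$; we include a proof valid for all our coefficients. The group $G\rtimes T/Z(G)$ is the group $(G\times T)/Z(G)$ of Deligne--Lusztig \cite{DL76} in other coordinates. Lemma~\ref{lem:field} is a form of the classical field-crossing argument of Chebotarev and Artin.

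\subsection{Outline of the paper}
Notation is fixed in \S\ref{sec:notation}. In \S\ref{sec:yu} we recall the objects in the theorem and extend a datum to $G\rtimes T/Z(G)$. In \S\ref{sec:centralizers} we compute the centralizers of wild inertia and of inertia. The theorem is stated and proved in \S\ref{sec:main}. Appendix~\ref{app:signs}, which the proof does not use, checks that the explicit descents of \cite{CF26a} meet the requirements that the descent hypothesis places on $\rho^{\Kal}$.

\section{Notation and conventions}\label{sec:notation}

\subsection{Local fields}
Throughout, $p\neq2$. We write $P_F\subset I_F\subset W_F$ for the wild inertia, inertia and Weil groups, $\Fr$ for a Frobenius element, and $s\in I_F$ for a lift of a topological generator of $I_F/P_F$. The unramified extension of degree $N$ is $F_N$. The coefficient field $k$ is $\ol\Q_\ell$ or $\ol\F_\ell$, with $\ell\ne p$. We fix a character $\psi\colon F\to k^\times$ that is trivial on $\mathfrak p_F$ but not on $\mathcal O_F$.

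\subsection{Reductive groups}
Let $Z$ be the maximal central torus of $G$, and let $G_{\scn}$ be the simply connected cover of $G_{\der}$. Given a maximal $F$-torus $T$, we write $\Phi(G)$ and $\Omega(G)$ for the absolute root system and Weyl group. We put $T_{\ad}=T/Z(G)$ and let $T_0\subset T$ be the maximal unramified subtorus. Let $V\subset X^*(T)_\Q$ be the span of the roots. Then $T$ is elliptic if and only if $V^{W_F}=0$, and $T\cap G_{\der}$ is totally ramified if and only if $V^{I_F}=0$. An \emph{unramified twisted Levi} is an $F$-subgroup that is the centralizer of a cocharacter defined over an unramified extension.

\subsection{Dual groups}
Groups over $k$ are identified with their $k$-points. The Local Langlands Correspondence for tori \cite{Yu09} attaches to a character $\theta$ of $T(F)$ the class of a cocycle $\wh\theta\colon W_F\to\wh T$, and we put $\ld\theta(w)=(\wh\theta(w),w)$. This correspondence is multiplicative, is functorial in $T$, is class field theory for $\mathbf G_m$, and sends $\theta\circ\Nm_{E/F}$ to $\wh\theta|_{W_E}$. If an automorphism $\gamma$ of a $k$-torus $D$ fixes no nonzero cocharacter, then
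\begin{equation}\label{eq:lang}
1-\gamma\colon D\to D,\quad d\mapsto d\,\gamma(d)^{-1},\quad\text{is surjective,}
\end{equation}
because its kernel is finite.

For a cocharacter $\lambda$ of $\wh G$, let $P(\lambda)$ be the group of $g\in\ld G$ for which $\lim_{z\to0}\lambda(z)g\lambda(z)^{-1}$ exists. As in \cite[\S6]{BMR05}, an L-parameter $\varphi$ is \emph{irreducible} if $\varphi(W_F)\subset P(\lambda)$ forces $\lambda$ to be central in $\wh G$. It is \emph{semisimple} if, whenever $\varphi(W_F)\subset P(\lambda)$, it centralizes some $\lambda'$ with $P(\lambda')=P(\lambda)$.

The symbol $\sim$ denotes $\wh G$-conjugacy. Put
\[
C(\varphi)=Z_{\wh G}(\varphi(I_F))^\circ.
\]
We write $\varphi\approx\varphi'$ if, after conjugation, $\varphi$ and $\varphi'$ agree on $I_F$ and induce the same action of $W_F$ on $C(\varphi)$. This is an equivalence relation.

\section{Yu data and explicit L-parameters}\label{sec:yu}

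The definitions below are those of \cite[\S\S4, 6, 7]{CF26a}.

\subsection{Yu data}
By a \emph{datum} we mean a normalized irreducible Yu datum $\Psi=((G^i),x,(r_i),\tau,(\phi_i))$. It consists of:
\begin{itemize}
\item tame twisted Levi subgroups $G^0\subset\dots\subset G^d=G$ with $Z(G^0)/Z(G)$ anisotropic;
\item a point $x$ of the building of $G^0$ whose image $[x]$ in the reduced building is a vertex;
\item real numbers $0=r_{-1}<r_0<\dots<r_{d-1}\le r_d$;
\item an irreducible cuspidal $k$-representation $\tau$ of $G^0(F)_{[x]}/G^0(F)_{x,0+}$;
\item characters $\phi_i$ of $G^i(F)$, trivial on the image of $G^i_{\scn}(F)$ and of depth $r_i$, except that $\phi_d=1$ if $r_d=r_{d-1}$.
\end{itemize}
For $i<d$ the character $\phi_i$ must be generic. This means that on $G^i(F)_{x,r_i}$ it is given, through the Moy--Prasad isomorphism, by $\psi\circ X_i^*$, where $X_i^*$ is a $G^i$-invariant linear form on $\Lie G^i$ satisfying conditions GE1 and GE2 of \cite[\S8]{Yu01}. For a maximal torus of $G^i$ with Lie algebra $\mathfrak t$, condition GE1 says that $X_i^*(d\alpha^\vee(1))$ has valuation $-r_i$ for $\alpha\in\Phi(G^{i+1})-\Phi(G^i)$. The second condition is:\footnote{The variant in which $X_i^*$ is first pulled back to the simply connected cover implies this one.}
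\begin{enumerate}[label=(GE2),leftmargin=4em]
\item The stabilizer in $\Omega(G^{i+1})$ of the class of $X_i^*$ in $\mathfrak t^*(\ol F)_{-r_i}/\mathfrak t^*(\ol F)_{-r_i+}$ is $\Omega(G^i)$.
\end{enumerate}

We write $\pi(\Psi)$ for the output of the twisted Yu construction \cite{FKS23}. Repetitions $G^i=G^{i+1}$ are allowed; merging the two terms and multiplying their characters changes neither $\pi(\Psi)$ nor the objects defined below. We call $\Psi$ \emph{toral} if $G^0$ is a torus, and \emph{totally ramified} if moreover $G^0\cap G_{\der}$ is totally ramified.

Suppose that $G\subset G'$ have the same derived group. A datum $\Psi$ for $G$ is a \emph{restriction} of a datum $\Psi'$ for $G'$ if the two have the same $[x]$ and $(r_i)$, if $G^i=G\cap G'^i$ and $\phi_i=\phi'_i|_{G^i(F)}$, and if $\tau$ is a constituent of the restriction of $\tau'$.

\subsection{Associated torus-character pairs}\label{ss:pairs}
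A \emph{pair} $(T,\theta)$ of $\Psi$ consists of a maximal torus $T\subset G^0$ with $T=Z_{G^0}(T_0)$ whose building contains $x$, and a character $\theta=\theta_0\prod_i\phi_i$ of $T(F)_{[x]}$. Here $\theta_0$ has depth $0$, and $\tau$ lies in the Lusztig series of the reduction of $(T,\theta_0)$ in the sense of \cite[Definition~2.8.2]{Cot26}. The torus $T$ is tame, and a generic cocharacter of $T_0$ defines an $I_F$-stable positive system in $\Phi(G^0)$. In Yu's construction $Z(F)$ acts on $\tau$ by $\theta_0$ and on the remaining factors by the $\phi_i$, so it acts on $\pi(\Psi)$ by $\theta$.

Let $F'/F$ be an unramified extension splitting $T_0$. The datum is \emph{non-singular} if $\theta\circ\Nm_{F'/F}\circ a^\vee$ is nontrivial on $\mathcal O_{F'}^\times$ for every root $a$ of $T_0$ in $G^0$.\footnote{In \cite{CF26a} the group $G^0$ in this definition is read off from the coroots on which $\theta\circ\Nm$ has depth $0$. Proposition~\ref{prop:wild} shows that it is the same group.} Toral data are non-singular. We use two basic properties of Lusztig series, namely \cite[Lemmas~2.9.2 and 2.9.4]{Cot26} and \cite[Lemma~2.10.3]{Cot26}, in the following form.
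\begin{enumerate}[label=(DL\arabic*),leftmargin=4em]
\item The pair of a non-singular datum is unique up to $G^0(F)_{[x]}$-conjugacy, and its torus is elliptic. In particular $T(F)_{[x]}=T(F)$.
\item If $\Psi'$ admits a restriction to $G$, then every pair of $\Psi'$ restricts to a pair of some restriction of $\Psi'$.
\end{enumerate}

\subsection{L-embeddings and parameters}\label{ss:embeddings}
For a weight $\alpha$, let $F_\alpha\supset F_{\pm\alpha}$ be the fields of definition of $\alpha$ and $\{\pm\alpha\}$. The weight is \emph{asymmetric}, \emph{symmetric unramified} or \emph{symmetric ramified} according as $F_\alpha/F_{\pm\alpha}$ is trivial, unramified quadratic or ramified quadratic.

Langlands and Shelstad \cite[\S\S2.4--2.6]{LS87} attach to a set of $\chi$-data $(\chi_\alpha\colon F_\alpha^\times\to k^\times)_{\alpha\in\Phi(G)}$ an L-embedding
\begin{equation}\label{eq:j}
\ld j_\chi\colon\ld T\to\ld G,\qquad (t,w)\mapsto(t\,Q(w)\,\dot\omega(w),\,w).
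\end{equation}
Its conjugacy class is independent of the following choices. A positive system identifies $\wh T$ with the pinned torus of $\wh G$. The two actions of $w$ on this torus differ by a Weyl element, which is trivial if $w$ preserves the positive system, and $\dot\omega(w)$ is its Tits lift. For each $\alpha$ in a set of representatives of $\Phi(G)/{\pm W_F}$, choose representatives $w_i$ of $W_{F_{\pm\alpha}}\backslash W_F$ and write $w_iw=u_iw_{i'}$ with $u_i\in W_{F_{\pm\alpha}}$. Then
\[
Q(w)=\varepsilon(w)\prod_{\alpha,i}(w_i^{-1}\alpha)\bigl(\chi_\alpha(v_i)\bigr).
\]
Here $v_i\in W_{F_\alpha}$ is determined by $u_i$, and equals $u_i$ if $u_i$ fixes $\alpha$. The factor $\varepsilon(w)$ is a product of elements $\beta(-1)$ with $\beta\in\Phi(G)$. This product is empty if $w$ preserves both the positive system and the set of all $w_i^{-1}\alpha$.

More generally, $\chi$-data for the weights of the maximal central torus of a twisted Levi $H\supset T$ give an L-embedding $\ld H\to\ld G$ extending the Levi embedding $\wh H\subset\wh G$ \cite[\S6.1]{Kal21a}. These embeddings are \emph{transitive} \cite[Proposition~6.9]{Kal21a}: the composite $\ld T\to\ld H\to\ld G$ is conjugate to $\ld j_\chi$, where $\chi$ consists of the given data on $\Phi(H)$ and, on the other roots, of the data for the central torus composed with norms.\footnote{These references use complex coefficients. Our embeddings involve only Tits lifts and fourth roots of unity, and a torsion-valued coboundary in a complex torus is the coboundary of a torsion point, so the statements pass to $\ol\F_\ell$ by reduction.} For an unramified twisted Levi $L$, the embedding $\ld j_{L,G}$ is the one whose data are trivial at asymmetric weights and unramified quadratic at symmetric weights.

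Let $(T,\theta)$ be a pair of $\Psi$, and put $G^{-1}=T$. For $\alpha\in\Phi(G^{i+1})-\Phi(G^i)$, let $\alpha_i$ be the restriction of $\alpha$ to the maximal central torus of $G^i$. The data $\chi''$ of \cite[\S4.2]{FKS23} are $\chi''_\alpha=\chi''_{\alpha_i}\circ\Nm_{F_\alpha/F_{\alpha_i}}$. The character $\chi''_{\alpha_i}$ is trivial if $\alpha_i$ is asymmetric, and unramified quadratic if $\alpha_i$ is symmetric unramified. Otherwise it is a $\mu_4$-valued extension of the sign character of the units, determined by $\psi$, by $X_i^*(d\alpha^\vee(1))$ and by the length of $\alpha$.

Put $\ld j_{T,G}=\ld j_{\chi''}$, extend $\theta$ to $T(F)$, and set
\[
\varphi_\Psi=\ld j_{T,G}\circ\ld\theta.
\]
By definition $\rho_I^{\Kal}(\Psi)$ is the class of $\varphi_\Psi|_{I_F}$, for any choice of pair. For non-singular $\Psi$, the class of $\varphi_\Psi$ is $\rho^{\Kal}(\Psi)$.

For $w\in P_F$ we have $\dot\omega(w)=1$. Thus $Q|_{P_F}$ is a homomorphism from a pro-$p$ group to the $4$-torsion of $\wh T$, and is trivial. Hence
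\begin{equation}\label{eq:wildform}
\varphi_\Psi(w)=(\wh\theta(w),w)\qquad(w\in P_F).
\end{equation}
Moreover $Q(w)\dot\omega(w)\in\wh G_{\der}$, so the image of $\varphi_\Psi$ in $\ld Z=\ld G/\wh G_{\der}$ is the parameter of $\theta|_{Z(F)}$.

\subsection{Enlarging the center}\label{ss:center}
Let $\Psi$ be non-singular with pair $(T,\theta)$. Let $T_{\ad}$ act on $G$ by conjugation, and put
\[
G'=G\rtimes T_{\ad},\qquad T'=T\times T_{\ad}.
\]
Then $G'$ is connected reductive with derived group $G_{\der}$. Its center is the torus $Z'=\{(t,\bar t^{-1}):t\in T\}$, so $T'=Z'\times T_{\ad}$. Let $f\colon G\to G'$ be the inclusion.

\begin{lemma}\label{lem:extend}
The datum $\Psi$ is a restriction of a non-singular datum $\Psi'$ for $G'$ with torus $T'$, and $\ld f\circ\varphi_{\Psi'}=\varphi_\Psi$ for suitable representatives.
\end{lemma}

\begin{proof}
Put $G'^i=G^i\rtimes T_{\ad}$. The group $T_{\ad}(F)$ is compact and fixes $[x]$. For $r>0$ we have $G'^i(F)_{x,r}=G^i(F)_{x,r}\rtimes T_{\ad}(F)_r$, as one sees over a tame splitting field of $T$.

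Define $\phi_i'(g,u)=\phi_i(g)$. Commutators in $G'^i(F)$ lie in the image of $G^i_{\scn}(F)$, on which $\phi_i$ is trivial. So $\phi_i'$ is a character, trivial on that image and of the same depth as $\phi_i$. For $i<d$ it is represented by $X_i^*\oplus0$. This form is invariant, because a linear form is invariant exactly when it vanishes on the image of $\Lie G^i_{\scn}$. It inherits GE1 and GE2 from its restriction $X_i^*$.

The group $G^0(F)_{[x]}/G^0(F)_{x,0+}$ is normal in its analogue for $G'$, with finite quotient $T_{\ad}(F)/T_{\ad}(F)_{0+}$. Let $\tau'$ be an irreducible quotient of the induction of $\tau$. Its restriction is a sum of $T_{\ad}(F)$-conjugates of $\tau$ that includes $\tau$, so $\tau'$ is cuspidal. This defines $\Psi'$.

The restrictions of $\Psi'$ are the $T_{\ad}(F)$-conjugates of $\Psi$, and each has $(T,\theta)$ as a pair. By (DL2) and (DL1), $\Psi'$ has a pair $(T',\theta')$ with $\theta'|_{T(F)}=\theta$. It is non-singular because coroots factor through $T$. Finally, $\Psi$ and $\Psi'$ have the same data $\chi''$, so the last assertion follows from \eqref{eq:j}.
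\end{proof}

\section{Centralizers of explicit L-parameters}\label{sec:centralizers}

Fix a datum $\Psi$ with pair $(T,\theta)$, and write $\varphi=\varphi_\Psi$. Let $\wh G^0\subset\wh G$ be the Levi subgroup containing $\wh T$ whose roots are the coroots of $G^0$. Put $\wh S=(\wh T^{I_F})^\circ$.

\subsection{Wild inertia}

\begin{prop}\label{prop:wild}
We have $Z_{\wh G}(\varphi(P_F))=\wh G^0$.
\end{prop}

\begin{proof}
By \eqref{eq:wildform} we must compute the centralizer of $A=\wh\theta(P_F)\subset\wh T$. Let $K/F$ be a tame Galois extension splitting $T$, and let a subscript $K$ denote composition with the norm $T(K)\to T(F)$. For $\lambda\in X_*(T)=X^*(\wh T)$, class field theory matches $\lambda\circ\wh\theta|_{P_F}$ with $\theta_K\circ\lambda|_{1+\mathfrak p_K}$. So a Weyl element fixes $A$ pointwise if and only if it fixes the restriction of $\theta_K$ to $T(K)_{0+}$. This restriction is $\prod_j\phi_{j,K}$.

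If $\alpha\in\Phi(G^j)$, then the norms of elements of $\alpha^\vee(K^\times)$ come from $G^j_{\scn}(F)$, so $\phi_{j,K}\circ\alpha^\vee=1$. It follows that $\phi_{j,K}$ is $\Omega(G^j)$-invariant, and that $\wh G^0$ centralizes $A$.

Suppose that $\omega\in\Omega(G^{i+1})$ fixes $A$ pointwise, where $0\le i<d$. The characters $\phi_{j,K}$ with $j>i$ are fixed by $\omega$, and those with $j<i$ are trivial on $T(K)_{r_i}$. So $\omega$ fixes the restriction of $\phi_{i,K}$ to $T(K)_{r_i}$, which the Moy--Prasad isomorphism identifies with
\[
Y\mapsto\psi\bigl(\Tr_{K/F}X_i^*(Y)\bigr),\qquad Y\in\mathfrak t(K)_{r_i}.
\]
As $K/F$ is tame, $\psi\circ\Tr_{K/F}$ is trivial on $\mathfrak p_K$ but not on $\mathcal O_K$. Hence $\omega$ fixes $X_i^*$ modulo $\mathfrak t^*(K)_{-r_i+}$, and (GE2) gives $\omega\in\Omega(G^i)$. By descending induction on $i$, the pointwise stabilizer of $A$ in $\Omega(G)$ is $\Omega(G^0)$.

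By the Bruhat decomposition, $Z_{\wh G}(A)$ is generated by $\wh T$, lifts of this stabilizer, and the root groups of the roots trivial on $A$. The reflection in such a root fixes $A$ and so lies in $\Omega(G^0)$. The root therefore belongs to $\wh G^0$.
\end{proof}

\subsection{Inertia}

\begin{lemma}\label{lem:pinned}
Conjugation by $\ld j_{T,G}(1,s)$ preserves a pinning of $(\wh G^0,\wh T)$.
\end{lemma}

\begin{proof}
Outside $\Phi(G^0)$, the data $\chi''$ come by norms from the central torus of $G^0$. By transitivity we may assume $G=G^0$. Take an $I_F$-stable positive system in \eqref{eq:j}. Then $\dot\omega(s)=1$. No element of $I_F$ negates a root, so every $\chi''_\alpha$ is unramified.

If $W_{F_{\pm\alpha}}$ has image $m\Z$ in $W_F/I_F=\Z$, choose the $w_i$ with images in $[0,m)$. For $w=s$, each $u_i$ then lies in $I_F$ and hence fixes $\alpha$. Thus $\chi''_\alpha(v_i)=1$, and $s$ permutes the roots $w_i^{-1}\alpha$. So $Q(s)=1$ and $\ld j_{T,G}(1,s)=(1,s)$.
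\end{proof}

\begin{prop}\label{prop:inertia}\leavevmode
\begin{enumerate}
\item We have $Z_{\wh G^0}(\wh S)=\wh T$, and $C(\varphi)$ is reductive with maximal torus $\wh S$.
\item The group $C(\varphi)$ is a torus if and only if $\Psi$ is non-singular.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\sigma$ be the pinned automorphism of Lemma~\ref{lem:pinned}, and put $t=\wh\theta(s)$ and $\gamma=\Ad(t)\circ\sigma$. By Proposition~\ref{prop:wild}, $C(\varphi)$ is the identity component of the fixed group of $\gamma$ in $\wh G^0$. It is reductive because $\gamma$ preserves a Borel pair \cite[Th\'eor\`eme~1.8]{DM94}. The sum of the positive coroots of $\wh G^0$ is a regular cocharacter that factors through $\wh S$. This gives (1).

For (2), let $O$ be a $\sigma$-orbit of roots of $\wh G^0$, with sum $\nu_O$. Call $O$ \emph{special} if two of its members add up to a root, which happens only in type $\mathrm A_{2m}$. These sums then form a non-special orbit $O^+$ with $\nu_{O^+}=\nu_O$. The automorphism $\sigma^{|O|}$ acts on the root spaces of $O$ by $1$, except on orbits of the form $O^+$, where it acts by $-1$ \cite[\S8.2]{St68}, \cite[\S1.3]{KS99}. So $\gamma^{|O|}$ acts by the scalar $c_O=\pm\nu_O(t)$, with the same sign.

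We claim that $C(\varphi)$ is a torus if and only if no $c_O$ equals $1$. If none does, then $\Lie C(\varphi)\subset\Lie\wh T$, so $C(\varphi)$ has no roots. Suppose that $c_O=1$, and let $U_O$ be the product of the root groups of $O$. If $O$ is not special, these groups commute, and $u\mapsto\prod_{0\le i<|O|}\gamma^i(u)$ embeds one of them in $C(\varphi)$. If $O$ is special, we may assume $c_{O^+}\neq1$. The same formula gives infinitely many fixed points in $U_OU_{O^+}/U_{O^+}$. They lift to fixed points in $U_OU_{O^+}$, because $1-\gamma$ is bijective on $U_{O^+}$. In both cases $C(\varphi)$ contains nontrivial unipotent elements, which proves the claim.

The coroots $a^\vee$ of $T_0$ in $G^0$ are the $\nu_O$ for non-special $O$ and the $2\nu_O$ for special $O$. Hence some $c_O$ equals $1$ if and only if $a^\vee(t)=1$ for some $a$. The character $a^\vee\circ\wh\theta|_{W_{F'}}$ corresponds to $\theta\circ\Nm_{F'/F}\circ a^\vee$, and it is trivial on $P_F$ by Proposition~\ref{prop:wild}. So $a^\vee(t)=1$ if and only if $\theta\circ\Nm_{F'/F}\circ a^\vee$ is trivial on $\mathcal O_{F'}^\times$.
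\end{proof}

\subsection{Unramified twisted Levis}
Put $M=Z_G(T_0)$, and let $n(\Psi)$ be the ramification degree of the splitting field of $T\cap M_{\der}$. Equivalently, $n(\Psi)$ is the order of the group of permutations of $\Phi(M)$ induced by $I_F$.

\begin{lemma}\label{lem:levi}
Let $\Psi_L$ be a datum for an unramified twisted Levi $L\subset G$, and suppose that $\rho_I^{\Kal}(\Psi)\sim\ld j_{L,G}\circ\rho_I^{\Kal}(\Psi_L)$. Then $n(\Psi_L)=n(\Psi)$. If $\Psi$ is non-singular, then so is $\Psi_L$, and $C(\ld j_{L,G}\circ\varphi_{\Psi_L})=C(\varphi_{\Psi_L})$.
\end{lemma}

\begin{proof}
Identify $X^*(T)_\Q$ with $X_*(T)_\Q$ by an inner product invariant under $\Omega(G)$ and $W_F$. This shows that $\alpha$ is trivial on $T_0$ if and only if $\alpha^\vee$ is trivial on $\wh S$. So $n(\Psi)$ is the order of the group of permutations that $\varphi(I_F)$ induces on the roots of $Z_{\wh G}(\wh S)$ with respect to $\wh T=Z_{\wh G}(\wh S\cdot\varphi(P_F))$. This recipe uses only $\varphi|_{I_F}$ and a maximal torus $\wh S$ of $C(\varphi)$, and all such tori are conjugate in $C(\varphi)$.

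Let $\wh S_L$ be the analogue of $\wh S$ for $\Psi_L$. Since $L$ is the centralizer of an $I_F$-fixed cocharacter, the same identification shows that $\wh L$ is the centralizer in $\wh G$ of a cocharacter of $\wh S_L$. Thus $Z_{\wh G}(\wh S_L)\subset\wh L$. It follows that $\wh S_L$ is a maximal torus of $C(\ld j_{L,G}\circ\varphi_{\Psi_L})$, and that the recipe gives the same integer in $\wh L$ and in $\wh G$. If $\Psi$ is non-singular, then $C(\ld j_{L,G}\circ\varphi_{\Psi_L})$ is a torus containing $C(\varphi_{\Psi_L})$. Both groups then equal $\wh S_L$, and Proposition~\ref{prop:inertia}(2) applies to $\Psi_L$.
\end{proof}

\section{The partial characterization}\label{sec:main}

\subsection{Preliminaries}
If $c\colon W_F\to\wh T$ is a cocycle, then $c\cdot\varphi_\Psi$ is an L-parameter. Changing $c$ by a coboundary conjugates it by an element of $\wh T$. We call $c$ \emph{unramified} if it is trivial on $I_F$, that is, if it is inflated from a cocycle $W_F/I_F\to\wh T^{I_F}$.

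\begin{lemma}\label{lem:cocycle}
Let $\rho$ be an L-parameter and let $\varphi=\varphi_\Psi$.
\begin{enumerate}
\item If $\Psi$ is toral and $\rho|_{P_F}\sim\varphi|_{P_F}$, then $\rho\sim c\cdot\varphi$ for a cocycle $c\colon W_F\to\wh T$ trivial on $P_F$.
\item If $\Psi$ is non-singular, then $\rho\approx\varphi$ if and only if $\rho\sim c\cdot\varphi$ for an unramified cocycle $c\colon W_F\to\wh T$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\rho$ and $\varphi$ agree on the normal subgroup $P_F$, then $c(w)=\rho(w)\varphi(w)^{-1}$ centralizes $\varphi(P_F)$. So $c(w)\in\wh G^0$ by Proposition~\ref{prop:wild}, which proves (1). If they also agree on $I_F$ and act in the same way on $C(\varphi)=\wh S$, then $c$ is trivial on $I_F$ and takes values in $Z_{\wh G^0}(\wh S)=\wh T$. The converse in (2) holds because $\wh T$ centralizes $\wh S$.
\end{proof}

\begin{lemma}\label{lem:field}
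Let $T$ be a tame maximal torus with $V^{I_F}=0$, and let $n$ be the order of $s$ on $V$. There is a tame extension $E/F$ such that $I_E$ acts trivially on $V$ and $V^{W_E}=0$. It is a tower of cyclic extensions whose degrees are primes dividing $n\,[F(\mu_n):F]$.
\end{lemma}

\begin{proof}
Let $K=F(\mu_n)$, which is unramified over $F$, and let $I'$ be the kernel of the action of $I_F$ on $V$. Since $\mu_n\subset K$, we have
\[
W_K/I'=\langle s\rangle\times\langle\Fr_K\rangle\cong\Z/n\times\Z.
\]
Let $m$ be a power of $n$ such that the order of $\Fr_K^m$ on $V$ is prime to $n$. Define $E$ by
\[
W_E=\langle I',\,s\Fr_K^m\rangle.
\]
Then $E/K$ is abelian of degree $nm$, and $I_E=I'$. On $V$ the elements $s$ and $\Fr_K^m$ commute and have coprime orders, so $s$ acts as a power of $s\Fr_K^m$. Hence $V^{W_E}\subset V^s=0$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
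Let $\cS$ be a set of primes containing $p$. For every finite tame extension $E/F$ and every connected reductive $E$-group of semisimple rank at most that of $G$, let $\rho$ assign a conjugacy class of semisimple L-parameters to each isomorphism class of representations $\pi(\Psi)$. Write $\rho(\Psi)=\rho(\pi(\Psi))$. Assume that the following properties, stated for $G$, hold for all these groups.
\begin{enumerate}
\item For tori, $\rho$ is the usual correspondence.
\item The image of $\rho(\Psi)$ in $\ld Z$ is the parameter of the character by which $Z(F)$ acts on $\pi(\Psi)$.
\item If $f\colon G\to G'$ is an inclusion of groups with the same derived group, and the non-singular datum $\Psi$ is a restriction of $\Psi'$, then $\rho(\Psi)\sim\ld f\circ\rho(\Psi')$.
\item Let $\Psi$ be toral with pair $(T,\theta)$, and let $E/F$ be cyclic of prime degree not in $\cS$, with $T_E$ elliptic. Then $\rho(\Psi)|_{P_F}\sim\rho(\Psi_E)|_{P_F}$ for some toral datum $\Psi_E$ for $G_E$ whose pair $(T_E,\theta_E)$ satisfies $\theta_E^2=(\theta\circ\Nm_{E/F})^2$.
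\item If $\Psi$ is not totally ramified, then there are an unramified twisted Levi $L\subsetneq G$ and a datum $\Psi_L$ for $L$ with
\[
\rho(\Psi)|_{I_F}\sim\ld j_{L,G}\circ\rho(\Psi_L)|_{I_F}
\quad\text{and}\quad
\rho_I^{\Kal}(\Psi)\sim\ld j_{L,G}\circ\rho_I^{\Kal}(\Psi_L),
\]
and such that
\begin{itemize}
\item[(a)] if $C(\rho(\Psi))$ is a torus, then $\rho(\Psi)\approx\ld j_{L,G}\circ\rho(\Psi_L)$;
\item[(a$'$)] if $\Psi$ is non-singular, then $\rho^{\Kal}(\Psi)\approx\ld j_{L,G}\circ\rho^{\Kal}(\Psi_L)$.
\end{itemize}
\end{enumerate}
Let $\Psi$ be a datum for $G$ with pair $(T,\theta)$, and put $n=n(\Psi)$. Suppose that no prime factor of $n\,[F(\mu_n):F]$ lies in $\cS$.
\begin{enumerate}[label=(\Alph*)]
\item We have $\rho(\Psi)|_{I_F}\sim\rho_I^{\Kal}(\Psi)$. The following are equivalent: $\Psi$ is non-singular; $C(\rho(\Psi))$ is a torus; $\rho(\Psi)$ is irreducible.
\item If $\Psi$ is non-singular, then $\rho(\Psi)\approx\rho^{\Kal}(\Psi)$. More precisely, let $M=Z_G(T_0)$ and put
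\[
X=X_*(T/Z(M)^\circ_{\mathrm{red}})_{I_F},\qquad X_{\ad}=X_*(T/Z(M))_{I_F}.
\]
Then $\rho(\Psi)\sim c\cdot\varphi_\Psi$, where $c$ is the image in $\wh T$ of a cocycle $W_F/I_F\to\Hom(X_{\ad},k^\times)$. In particular, $\rho(\Psi)|_{W_{F_N}}\sim\rho^{\Kal}(\Psi)|_{W_{F_N}}$ for every $N\ge1$ for which the map
\[
\rH^1(W_F/I_F,\Hom(X_{\ad},k^\times))\to\rH^1(W_{F_N}/I_F,\Hom(X,k^\times))
\]
is trivial.
\end{enumerate}
\end{thm}

\begin{remark}\label{rem:compare}
This contains \cite[Theorem~10.2.1]{CF26a}, where $C(\rho(\Psi))$ is called $S_\Psi$. Each of (1)--(4) is implied by the hypothesis with the same number there. For (4), the character of the datum $\Psi_E$ defined there is $\theta\circ\Nm_{E/F}$ times sign characters.

Hypothesis (5) there asks that $(L,\Psi_L)$ satisfy the conclusion of \cite[Theorem~9.3.3]{CF26a}, together with our (a) and a condition (b) that we do not need. For non-singular $\Psi$, that conclusion includes $\rho^{\Kal}(\Psi)\sim\ld j_{L,G}\circ\rho^{\Kal}(\Psi_L)$, which is stronger than (a$'$); compare \cite[\S1.3]{CF26b}. One may instead read (5) as asking that $\Psi_L$ be one of the explicit descents of \cite[\S9]{CF26a}. For those, Appendix~\ref{app:signs} proves (a$'$) directly.

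As in the original proof, the irreducibility criterion concerns data that satisfy the condition on $n$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}
Call a datum \emph{admissible} if it satisfies the condition on $n$ in the theorem. By hypothesis (2) and \S\S\ref{ss:pairs}--\ref{ss:embeddings}, the images of $\rho(\Psi)$ and $\varphi_\Psi$ in $\ld Z$ are conjugate. So for a cocycle $c\colon W_F\to\wh T$,
\begin{equation}\label{eq:central}
\rho(\Psi)\sim c\cdot\varphi_\Psi\quad\Longrightarrow\quad\text{the image of $c$ in $\wh Z$ is a coboundary.}
\end{equation}
We first prove that every admissible datum satisfies
\begin{equation}\label{eq:claim}
\rho(\Psi)|_{I_F}\sim\varphi_\Psi|_{I_F},\qquad\text{and}\qquad\rho(\Psi)\approx\varphi_\Psi\ \text{ if $\Psi$ is non-singular.}
\end{equation}
We induct on the semisimple rank, treating all tame extensions of $F$ at once. Rank $0$ is hypothesis (1), so assume $V\ne0$.

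\subsubsection{Descent}\label{sss:descent}
Suppose that $\Psi$ is not totally ramified, and take $(L,\Psi_L)$ as in (5). By Lemma~\ref{lem:levi}, $\Psi_L$ is admissible, so it satisfies \eqref{eq:claim} by induction. The two identities displayed in (5) give the first half of \eqref{eq:claim} for $\Psi$. If $\Psi$ is non-singular, then $C(\rho(\Psi))$ is therefore a torus by Proposition~\ref{prop:inertia}, and
\[
\rho(\Psi)\approx\ld j_{L,G}\circ\rho(\Psi_L)\approx\ld j_{L,G}\circ\varphi_{\Psi_L}\approx\varphi_\Psi.
\]
The outer relations are (a) and (a$'$). The middle one follows from the induction hypothesis and the last assertion of Lemma~\ref{lem:levi}.

\subsubsection{Base change}
Suppose that $\Psi$ is totally ramified. Then $M=G$, so $n$ is the order of $s$ on $V$. Take $E/F$ as in Lemma~\ref{lem:field}. The torus $T$ is elliptic over $E$, hence over each field of the tower, and no degree in the tower lies in $\cS$. Applying (4) at each step gives a toral datum $\Psi_E$ with pair $(T_E,\theta_E)$ such that
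\[
\rho(\Psi)|_{P_F}\sim\rho(\Psi_E)|_{P_F}\qquad\text{and}\qquad\theta_E^2=(\theta\circ\Nm_{E/F})^2.
\]
Since $I_E$ acts trivially on $V\neq0$, the datum $\Psi_E$ is not totally ramified, and $n(\Psi_E)=1$. So it satisfies \eqref{eq:claim} by \S\ref{sss:descent}. The homomorphisms $\wh\theta_E|_{P_F}$ and $\wh\theta|_{P_F}$ have the same square, so they are equal because $p$ is odd. By \eqref{eq:wildform},
\[
\rho(\Psi)|_{P_F}\sim\rho(\Psi_E)|_{P_F}\sim\varphi_{\Psi_E}|_{P_F}\sim\varphi_\Psi|_{P_F}.
\]

\subsubsection{From wild inertia to inertia}
With $\Psi$ still totally ramified, Lemma~\ref{lem:cocycle}(1) now gives $\rho(\Psi)\sim c\cdot\varphi_\Psi$ with $c$ trivial on $P_F$. The kernel of $\wh T\to\wh Z$ is a torus with rational cocharacter space $V$. Since $V^s=0$, this kernel lies in $(1-s)\wh T$ by \eqref{eq:lang}. Together with \eqref{eq:central}, this gives $c(s)\in(1-s)\wh T$. After changing $c$ by a coboundary, which does not affect $c|_{P_F}$, we have $c(s)=1$. Then $c$ is unramified, and $\rho(\Psi)\approx\varphi_\Psi$ by Lemma~\ref{lem:cocycle}(2). This completes the proof of \eqref{eq:claim}.

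\subsubsection{Proof of (A)}
By \eqref{eq:claim} and Proposition~\ref{prop:inertia}, the group $C=C(\rho(\Psi))$ is reductive, and it is a torus exactly when $\Psi$ is non-singular. It remains to treat irreducibility.

Let $\Psi$ be non-singular. By \eqref{eq:claim}, we may identify a cocharacter centralized by $\rho(\Psi)$ with a $W_F$-fixed cocharacter of $\wh S$. It is central because $T$ is elliptic. As $\rho(\Psi)$ is semisimple, it is irreducible.

Now suppose that $C$ is not a torus. Every automorphism of a connected linear algebraic group preserves a Borel subgroup \cite[Theorem~7.2]{St68}, so $g=\rho(\Psi)(\Fr)$ normalizes a Borel subgroup $B\subset C$. Let $\lambda$ be the sum of the positive coroots of $C$ for a maximal torus of $B$. It is not central, and $B\subset P(\lambda)$. The maximal tori of $B$ are conjugate, so $g$ carries $\lambda$ to a $B$-conjugate, and hence $g\in P(\lambda)$. The image of $I_F$ centralizes $\lambda$. Thus $\rho(\Psi)$ factors through $P(\lambda)$ and is not irreducible.

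\subsubsection{Proof of (B)}
Take $G'$ and $\Psi'$ as in Lemma~\ref{lem:extend}. Since $n(\Psi')=n(\Psi)$, the datum $\Psi'$ is admissible. By \eqref{eq:claim} and Lemma~\ref{lem:cocycle}(2), we have $\rho(\Psi')\sim c'\cdot\varphi_{\Psi'}$ with $c'$ unramified. The decomposition $T'=Z'\times T_{\ad}$ gives
\[
\wh T'=\wh Z'\times D_G,\qquad D_G=\wh{T_{\ad}}=\Z\Phi(G)\otimes k^\times.
\]
By \eqref{eq:central} for $G'$, the first component of $c'$ is a coboundary, so we may assume that $c'$ takes values in $D_G$. Hypothesis (3) and Lemma~\ref{lem:extend} then give $\rho(\Psi)\sim c\cdot\varphi_\Psi$, where $c$ is the image of $c'$ under the natural map $D_G\to\wh T$.

Put $D_M=\Z\Phi(M)\otimes k^\times$, so that $D_M^{I_F}=\Hom(X_{\ad},k^\times)$. Choose a cocharacter $\mu$ of $T_0$ with centralizer $M$, and a base of $\Phi(G)$ for which $\mu$ is dominant. The simple roots outside $\Phi(M)$ give a basis of $\Z\Phi(G)/\Z\Phi(M)$. The monoid they generate is also generated by the roots positive on $\mu$. It is therefore $I_F$-stable, and so is its basis.

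It follows that $(D_G/D_M)^{I_F}$ is a torus. The torus $(D_G^{I_F})^\circ$ maps onto it, since taking invariants is exact on rational cocharacter spaces. Thus
\[
D_G^{I_F}=D_M^{I_F}\cdot(D_G^{I_F})^\circ.
\]
As $T$ is elliptic, $1-\Fr$ is surjective on $(D_G^{I_F})^\circ$ by \eqref{eq:lang}. After changing $c'$ by the coboundary of an element of this torus, we have $c'(\Fr)\in D_M^{I_F}$. So $c$ has the asserted form. The last assertion of (B) follows because the map $\Hom(X_{\ad},k^\times)\to\wh T^{I_F}$ factors through $\Hom(X,k^\times)$. \qed

\appendix
\section{Sign characters on inertia}\label{app:signs}

\subsection{The explicit descents}
The descents $\Psi_L$ of \cite[\S9]{CF26a} have twisted Levi sequence $(L\cap G^i)$ and the restrictions of the $\phi_i$ as characters. Their depth $0$ part is chosen so that $\Psi$ and $\Psi_L$ have pairs $(T,\theta)$ and $(T,\theta_L)$ with $\theta_L=\theta\kappa$ on $T(F)_{[x]}$. Here $\kappa$ is the product of the characters $\epsilon_{\flat,0}$, $\epsilon_{\flat,1}$, $\epsilon_{\flat,2}$ and $\epsilon_f$ of \cite{FKS23}, taken for $G$ and for $L$.

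The value at $t$ of each of the last three is a product over the symmetric ramified roots $\alpha$ with $\alpha(t)\equiv-1$. On the Iwahori subgroup $T(F)_0$, a symmetric ramified root takes values in the principal units, so these three characters are trivial there. The first character is
\[
\epsilon_{\flat,0}=\prod_\alpha\sgn_\alpha\circ\,\alpha.
\]
Here $\alpha$ runs, modulo $\pm W_F$, over the roots that are not symmetric ramified but for which $\alpha_i$ is symmetric ramified and $F_\alpha/F_{\alpha_i}$ has odd ramification degree. The symbol $\sgn_\alpha$ denotes the sign character of the multiplicative group of the residue field of $F_\alpha$, or of its norm one subgroup if $\alpha$ is symmetric.

The next computation is that of \cite[Proposition~5.27]{Kal21a}, restricted to $T(F)_0$.

\begin{prop}
We have $\ld j_{L,G}\circ\varphi_{\Psi_L}\sim c\cdot\varphi_\Psi$ for an unramified cocycle $c\colon W_F\to\wh T$. Hence $\Psi_L$ satisfies both conditions that hypothesis (5) places on $\rho^{\Kal}$.
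\end{prop}

\begin{proof}
By transitivity, $\ld j_{L,G}\circ\ld j_{T,L}\sim\ld j_\chi$, where $\chi$ consists of the data $\chi''$ of $\Psi_L$ on $\Phi(L)$ and is unramified on the other roots. Let $\zeta_\alpha$ be the quotient of $\chi_\alpha$ by the character $\chi''_\alpha$ of $\Psi$. The rule for changing $\chi$-data \cite[\S3]{Kal21a} says that
\[
\ld j_\chi\circ\ld\theta_L\sim\ld j_{T,G}\circ\ld(\theta_L\zeta),\qquad
\zeta=\prod_{\alpha\in\Phi(G)/\pm W_F}\zeta^1_\alpha\circ\alpha.
\]
Here $\zeta_\alpha^1=\zeta_\alpha$ for asymmetric $\alpha$, and $\zeta_\alpha^1(y/\bar y)=\zeta_\alpha(y)$ for symmetric $\alpha$, the bar denoting conjugation over $F_{\pm\alpha}$.

Restrict to $T(F)_0$. Symmetric ramified roots contribute nothing, since $\zeta_\alpha^1$ is $\mu_4$-valued and principal units form a pro-$p$ group. For any other root, only the restriction of $\zeta_\alpha$ to the units matters. On units, $\chi''_\alpha$ is the sign character if $\alpha$ occurs in $\epsilon_{\flat,0}$, and it is trivial otherwise. This holds for $G$ and for $L$, so $\zeta=\kappa$ on $T(F)_0$.

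Thus $\theta_L\zeta\theta^{-1}$ is trivial on $T(F)_0$, the kernel of the Kottwitz homomorphism. Such a character corresponds to the class of an unramified cocycle \cite[\S3.3.1]{Hai14}. The last assertion follows from Lemma~\ref{lem:cocycle}(2).
\end{proof}

\begin{thebibliography}{BMR05}

\bibitem[BMR05]{BMR05} M.~Bate, B.~Martin and G.~R\"ohrle, \emph{A geometric approach to complete reducibility}, Invent. Math. \textbf{161} (2005).

\bibitem[Cot26]{Cot26} S.~Cotner, \emph{Modular functoriality for finite groups}, arXiv:2609.17060.

\bibitem[CF26a]{CF26a} S.~Cotner and T.~Feng, \emph{Local Langlands functoriality for Yu's supercuspidals I: Kaletha's parametrization}, arXiv:2609.16381.

\bibitem[CF26b]{CF26b} S.~Cotner and T.~Feng, \emph{Local Langlands functoriality for Yu's supercuspidals II: Fargues--Scholze's parametrization}, arXiv:2609.16387.

\bibitem[DF26]{DF26} J.-F.~Dat and J.~Fintzen, \emph{Parametrization and reduction to depth zero of $\ol{\Z}[\frac1p]$-blocks of tame $p$-adic groups}, arXiv:2602.12333.

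\bibitem[DL76]{DL76} P.~Deligne and G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. \textbf{103} (1976).

\bibitem[DM94]{DM94} F.~Digne and J.~Michel, \emph{Groupes r\'eductifs non connexes}, Ann. Sci. \'Ecole Norm. Sup. \textbf{27} (1994).

\bibitem[FKS23]{FKS23} J.~Fintzen, T.~Kaletha and L.~Spice, \emph{A twisted Yu construction, Harish-Chandra characters, and endoscopy}, Duke Math. J. \textbf{172} (2023).

\bibitem[FS25]{FS25} J.~Fintzen and D.~Schwein, \emph{Construction of tame supercuspidal representations in arbitrary residue characteristic}, arXiv:2501.18553.

\bibitem[Hai14]{Hai14} T.~Haines, \emph{The stable Bernstein center and test functions for Shimura varieties}, in: Automorphic forms and Galois representations, Vol.~2, London Math. Soc. Lecture Note Ser. \textbf{415} (2014).

\bibitem[Kal19]{Kal19} T.~Kaletha, \emph{Regular supercuspidal representations}, J. Amer. Math. Soc. \textbf{32} (2019).

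\bibitem[Kal21a]{Kal21a} T.~Kaletha, \emph{On L-embeddings and double covers of tori over local fields}, arXiv:1907.05173. Numbering as cited in \cite{CF26a}.

\bibitem[Kal21b]{Kal21b} T.~Kaletha, \emph{Supercuspidal L-packets}, arXiv:1912.03274. Numbering as cited in \cite{CF26a}.

\bibitem[KS99]{KS99} R.~Kottwitz and D.~Shelstad, \emph{Foundations of twisted endoscopy}, Ast\'erisque \textbf{255} (1999).

\bibitem[LS87]{LS87} R.~Langlands and D.~Shelstad, \emph{On the definition of transfer factors}, Math. Ann. \textbf{278} (1987).

\bibitem[Mis26]{Mis26} M.~Mishra, \emph{Construction and exhaustion of enhanced supercuspidal Langlands parameters from Galois-side Yu data}, arXiv:2611.37564.

\bibitem[St68]{St68} R.~Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. \textbf{80} (1968).

\bibitem[Yu01]{Yu01} J.-K.~Yu, \emph{Construction of tame supercuspidal representations}, J. Amer. Math. Soc. \textbf{14} (2001).

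\bibitem[Yu09]{Yu09} J.-K.~Yu, \emph{On the local Langlands correspondence for tori}, in: Ottawa lectures on admissible representations of reductive $p$-adic groups, Fields Inst. Monogr. \textbf{26} (2009).

\end{thebibliography}

\end{document}
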